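# Normal form and bounded solutions of the time-periodic nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solutions of the cubic nonlinear Schrödinger equation that are periodic in time, possibly up to a phase, obey an ill-posed Hamiltonian evolution in the space variable. Lenells and Quirchmayr proposed to integrate this evolution near zero by means of Birkhoff coordinates. We construct an analytic symplectic normal form in the energy space, for both signs of the nonlinearity. Near zero it normalizes every mode of nonzero frequency, which is best possible. Near a potential of any size it normalizes all but finitely many modes. We then prove that every smooth bounded time-periodic solution on the line arises, by finitely many Darboux transformations, from a solution that is almost periodic in space. In the defocusing case at most one transformation is needed, and the small bounded solutions carry Birkhoff coordinates in the classical sense.

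## 1. Introduction

The cubic nonlinear Schrödinger (NLS) equation
$$iu_t+u_{xx}-2\sigma|u|^2u=0,\qquad \sigma=\pm1,\tag{1.1}$$
is a basic model for modulated waves and a standard example of an integrable PDE. For solutions periodic in $x$, integrability has a precise meaning. The defocusing equation ($\sigma=1$) has global Birkhoff coordinates [6], and the focusing equation ($\sigma=-1$) has such coordinates near zero [7]. In these coordinates the flow rotates infinitely many planes, so the solutions are almost periodic in time.

This paper concerns solutions that satisfy
$$u(x,t+1)=e^{2\pi i\gamma}u(x,t)\tag{1.2}$$
for a fixed $\gamma\in[0,1)$. Other periods reduce to this case by scaling. In terms of $\psi=(q,r,p,s)=(u,\sigma\bar u,u_x,\sigma\bar u_x)$, equation (1.1) becomes
$$q_x=p,\qquad r_x=s,\qquad p_x=-iq_t+2q^2r,\qquad s_x=ir_t+2qr^2.\tag{1.3}$$
This is the compatibility condition $V_x=U_t+[U,V]$ of the Lax pair $\phi_x=U\phi$, $\phi_t=V\phi$, where
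$$U=\begin{pmatrix}-i\lambda&q\\ r&i\lambda\end{pmatrix},\quad V=\begin{pmatrix}-2i\lambda^2-iqr&f\\ g&2i\lambda^2+iqr\end{pmatrix},\quad f=2\lambda q+ip,\quad g=2\lambda r-is.$$

Lenells and Quirchmayr [12] developed the spectral theory of the $t$-part for $\gamma=0$. They intended it as the first step in proving that (1.3) is integrable and has Birkhoff coordinates near zero. The difficulties are visible in the linearized equation $q_n''=2\pi nq_n$ for the Fourier coefficients. The modes $n<0$ oscillate, the modes $n>0$ grow at unbounded rates, and the mode $n=0$ has a Jordan block.

We carry out this program, and we also treat large amplitudes.

- *Normal form* (Theorem 3.1). If $\gamma\ne0$, the system (1.3) has analytic Birkhoff coordinates near zero, of elliptic and focus-focus type. If $\gamma=0$, the same holds apart from an integrable system with two degrees of freedom, which cannot be removed. Near any compact set of potentials, it holds apart from a finite-dimensional integrable system.
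- *Structure of bounded solutions* (Theorem 4.1). Every smooth bounded solution of (1.1)–(1.2) on $\mathbb R^2$ is obtained by finitely many Darboux transformations from one that is almost periodic in $x$. No smallness, decay or spectral assumption is made. For $\sigma=1$, at most one transformation occurs.
- *Classical Birkhoff coordinates* (Theorem 5.1). For $\sigma=1$, the small Cauchy data of smooth bounded solutions are exactly the smooth points of an analytic symplectic manifold on which the $x$-flow rotates infinitely many planes.

A classification of breathers on a zero or plane wave background follows (Corollary 6.1).

### 1.1. Comparison with earlier work

To our knowledge, neither a normal form for (1.3) nor a description of its bounded solutions was known. The closest results, and the ideas we borrow, are the following.

- The infinite-dimensional Vey theorems of Kuksin and Perelman [10] and of Bambusi and Maspero [2] apply near a nondegenerate elliptic point. For the space-periodic focusing equation, Kappeler and Topalov proved an Arnold–Liouville theorem [8] and found obstructions to local Birkhoff coordinates [9].
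- Zung [17] obtains finite-dimensional normal forms by linearizing a torus action with Bochner's average and Moser's method. We follow this scheme, averaging over an infinite-dimensional torus as in [10]. Our actions are contour integrals of Flaschka–McLaughlin type [5]. The proof that their flows are periodic uses the dressing mechanism of Zakharov and Shabat [16].
- Theorem 4.1 is a counterpart, with $x$ and $t$ exchanged, of almost periodicity theorems that go back to McKean and Trubowitz [14]. The relation between multiple periodic eigenvalues, Darboux transformations and homoclinic orbits is known in the space-periodic setting [3]. Almost periodic solutions of the defocusing equation are constructed in [4] from reflectionless data, under hypotheses on the spectrum.
- Decaying time-periodic solutions on the half-line are studied in [11]. Nonexistence criteria for breathers are given in [1].

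### 1.2. Outline of the paper

Section 2 defines the actions, shows that their flows are periodic, and estimates these flows uniformly. Section 3 constructs the normal form. Section 4 treats bounded solutions of arbitrary size, and Section 5 treats small defocusing solutions. Section 6 discusses solitons and breathers.

## 2. Actions

### 2.1. Framework and basic properties

We fix $\sigma$ and $\gamma$, and allow all constants to depend on $\gamma$. Let $\sigma_3=\operatorname{diag}(1,-1)$ and $E=e^{i\pi\gamma\sigma_3}$. A matrix function is called *periodic* if $A(t+1)=EA(t)E^{-1}$, and we use the same word for its entries. Function spaces consist of periodic functions in this sense, and $\int$ denotes integration over $0\le t\le1$. With $n$ ranging over $\mathbb Z_\gamma=\mathbb Z+\gamma$, we write
$$(q,p)=\sum(q_n,p_n)e^{2\pi int},\qquad (r,s)=\sum(r_n,s_n)e^{-2\pi int}.$$

For integers $m\ge0$, let $\mathcal E^m=H^{m+1/2}\times H^{m+1/2}\times H^m\times H^m$. The phase space is the complex energy space $\mathcal E=\mathcal E^0$. A potential is called *real* if it is fixed by $\psi\mapsto\psi^*=\sigma(\bar r,\bar q,\bar s,\bar p)$. Set
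$$\Omega(\psi,\psi')=\int(qs'+rp'-pr'-sq'),\qquad H=\int(ps+iq_tr-q^2r^2),\qquad H_0=\int(qs-pr).$$
Hamiltonian vector fields are defined by $\Omega(X_F,h)=dF\,h$. Then $H$ generates (1.3), as in [12], and $iH_0$ generates the phase rotations $(e^{i\tau}q,e^{-i\tau}r,e^{i\tau}p,e^{-i\tau}s)$.

Let $\Lambda$ be the set of $\mu\neq0$ with $n(\mu):=-2\mu^2/\pi\in\mathbb Z_\gamma$. Its elements are real or purely imaginary. For $n=n(\mu)$, put
$$z_\mu=2\mu q_n+ip_n,\qquad w_\mu=2\mu r_n-is_n,\qquad J_\mu=z_\mu w_\mu.$$
Real potentials satisfy $w_{\bar\mu}=\sigma\overline{z_\mu}$. Substitution gives
$$\begin{gathered}\Omega=dq_0\wedge ds_0+dr_0\wedge dp_0+\sum_\mu\frac{i}{4\mu}\,dz_\mu\wedge dw_\mu,\\ H=p_0s_0+\frac12\sum_\mu J_\mu-\int q^2r^2,\qquad H_0=q_0s_0-p_0r_0+i\sum_\mu\frac{J_\mu}{4\mu}.\end{gathered}\tag{2.1}$$
The terms with index $0$ are present only if $\gamma=0$. We use the norm $\|\psi\|^2=\sum|\psi|_n^2$, where
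$$|\psi|_n^2=\sum_{n(\mu)=n}(|z_\mu|^2+|w_\mu|^2)\quad(n\neq0),\qquad |\psi|_0=|(q_0,r_0,p_0,s_0)|.$$
It is equivalent to the Sobolev norm of $\mathcal E$.

The monodromy matrix is defined by $M(t)\phi(t)=E^{-1}\phi(t+1)$ for solutions of the $t$-part. Since $V\in L^2$, Picard iteration shows that $M:\mathbb C\times\mathcal E\to H^1$ is analytic and bounded on bounded sets. Let $\Delta=\operatorname{tr}M$ and $Q=M-\frac12\Delta I$. Then
$$Q_t=[V,Q],\qquad Q^2=(\Delta^2/4-1)I,\qquad d\Delta\,h=\int\operatorname{tr}(Q\,dV\,h).\tag{2.2}$$
Here $d$ is the differential in $\psi$, and a dot will denote $\partial_\lambda$. The zeros of $\Delta^2-4$ are the *periodic eigenvalues*.

By [12, Theorem 2.7],
$$M=e^{-i(2\lambda^2+\pi\gamma)\sigma_3}+O\big(|\lambda|^{-1}e^{2|\operatorname{Im}\lambda^2|}\big),\qquad|\lambda|\to\infty,\tag{2.3}$$
uniformly on bounded subsets of $(H^1)^4$, and the $\lambda$-derivative of the error is $O(e^{2|\operatorname{Im}\lambda^2|})$.

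Put $c_\gamma=\frac\pi8\min\{|n|:0\ne n\in\mathbb Z_\gamma\}$. Let $D_\mu$ be the component of $\{|2\lambda^2-2\mu^2|<c_\gamma\}$ containing $\mu$, and let $\Gamma_\mu=\partial D_\mu$. For real $N\ge0$, set
$$\Lambda_N=\{\mu\in\Lambda:|n(\mu)|>N\},\qquad B_N=\{|2\lambda^2|<\pi N\}.$$
We call $N$ *regular* if both $N$ and $-N$ have distance at least $1/8$ from $\mathbb Z_\gamma$. On the curves $\Gamma_\mu$, and on $\partial B_N$ for regular $N$, we have $|\sin(2\lambda^2+\pi\gamma)|\ge ce^{2|\operatorname{Im}\lambda^2|}$. Rouché's theorem therefore gives the following form of the Counting Lemmas of [12].

**Lemma 2.1.** *Let $\psi$ be smooth, and let $N$ be regular and sufficiently large. Each $D_\mu$ with $\mu\in\Lambda_N$ contains two periodic eigenvalues, counted with multiplicity, and all others lie in $B_N$. If $\sin(2\lambda^2+\pi\gamma)$ has $m_N$ zeros in $B_N$, then $\Delta^2-4$ and $\dot\Delta$ have $2m_N$ and $m_N+1$ zeros there.*

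For real $\psi$, the function $\Delta$ is real on $\mathbb R$, and (2.3) shows that $\Delta^2<4$ at the real points of these circles $\partial B_N$.

### 2.2. Periodicity of the flows

For a periodic matrix $A=\begin{pmatrix}a&b\\c&-a\end{pmatrix}\in H^1$, define
$$W(A,\lambda)=(ib,\,-ic,\,2\lambda b-2iaq,\,2\lambda c-2iar)\in\mathcal E.$$
Then $\Omega(W(A,\lambda),h)=-\int\operatorname{tr}(A\,dV(\lambda)h)$. If $A_t=[V(\nu),A]$, comparison of entries gives
$$dV(\lambda)\,W(A,\nu)=B_t+[B,V(\lambda)],\qquad B=\frac{A}{2(\lambda-\nu)}.\tag{2.4}$$
Indeed, both sides are traceless, with entries $rb-qc$, $2i(\lambda+\nu)b+2aq$ and $-2i(\lambda+\nu)c-2ar$ in the positions $11$, $12$ and $21$.

By (2.2), $X_{\Delta(\nu)}=-W(Q(\nu),\nu)$, and $d\Delta$ annihilates every variation of $V$ of the form $B_t+[B,V]$ with $B$ periodic. Hence the functions $\Delta(\lambda)$ Poisson commute with one another. They also commute with $H$ (take $B=U$ for smooth $\psi$ and use density) and with $H_0$.

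Let $\Gamma$ be a positively oriented smooth Jordan curve. Suppose that $y=\sqrt{\Delta^2/4-1}$ has a continuous nonvanishing branch for $\lambda\in\Gamma$ and $\psi$ in an open set. Define
$$\Sigma=\frac Qy,\qquad I_\Gamma=\frac1{2\pi}\oint_\Gamma\frac{\lambda\dot\Delta}{y}\,d\lambda .$$
Note that $\Sigma^2=I$. Writing locally $\Delta=2\cosh\ell$ and $y=\sinh\ell$, and integrating by parts, we obtain
$$dI_\Gamma\,h=-\frac1{2\pi}\oint_\Gamma\frac{d\Delta\,h}{y}\,d\lambda,\qquad X_\Gamma:=X_{I_\Gamma}=\frac1{2\pi}\oint_\Gamma W(\Sigma,\lambda)\,d\lambda.\tag{2.5}$$
Thus $X_\Gamma$ is an analytic vector field with values in $\mathcal E$. Its flow preserves $\Omega$, $H$ and $\Delta$.

**Lemma 2.2 (Closing Lemma).** *Let $\Gamma_1,\dots,\Gamma_k$ be disjoint curves as above. Let $\psi(\tau)$, $0\le\tau\le1$, be a piecewise $C^1$ path with $\psi'=\sum\theta_j'(\tau)X_{\Gamma_j}(\psi)$. If $\theta_j(0)=0$ and $\theta_j(1)\in2\pi\mathbb Z$ for all $j$, then $\psi(1)=\psi(0)$.*

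*Proof.* By (2.4), $V_\tau=B_t+[B,V]$, where
$$B=\frac1{4\pi}\sum_j\theta_j'\oint_{\Gamma_j}\frac{\Sigma(\nu)}{\lambda-\nu}\,d\nu .$$
The inner and outer boundary values on $\Gamma_j$ satisfy $B_+-B_-=-\frac i2\theta_j'\Sigma$.

Solve $G_\tau=BG$, $G|_{\tau=0}=I$, in the algebra of periodic $H^1$ matrices. The solution is analytic in $\lambda$ off the curves, continues analytically across them from either side, and tends to $I$ as $\lambda\to\infty$. Uniqueness for the linear equation in $\tau$ gives
$$V=GV|_{\tau=0}G^{-1}+G_tG^{-1}.$$
Hence $\Sigma=G_\pm\Sigma_0G_\pm^{-1}$ on $\Gamma_j$, where $\Sigma_0=\Sigma|_{\tau=0}$. It follows that
$$\partial_\tau(G_-^{-1}G_+)=-\tfrac i2\theta_j'\,\Sigma_0\,G_-^{-1}G_+,\qquad\text{so}\qquad G_-^{-1}G_+=e^{-i\theta_j\Sigma_0/2}.$$
At $\tau=1$ every jump equals $\pm I$. After changing its sign in some bounded regions, $G$ becomes entire. Liouville's theorem gives $G=I$ for large $\lambda$, and therefore $V|_{\tau=1}=V|_{\tau=0}$. ∎

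### 2.3. Uniform estimates

For $n\neq0$ and $N\geq 0$, put
$$\varepsilon_n(\psi)=\sum_k\frac{|\psi|_k}{1+|k-n|}+\frac{\|\psi\|}{|n|^{2/5}},\qquad[\psi]_N=\Big(\sum_{|n|>N}\varepsilon_n(\psi)^3\Big)^{1/3}.$$
Each $[\,\cdot\,]_N$ is a norm, and Young's inequality gives $[\psi]_N\le C\|\psi\|$. Consequently $[\psi]_N\to0$ as $N\to\infty$, uniformly on compact subsets of $\mathcal E$.

For $\lambda\in\Gamma_\mu$ and $n=n(\mu)$, we use the operators $K_\pm=(\partial_t\pm4i\lambda^2)^{-1}$. Their multipliers on $e^{\pm2\pi ikt}$ are $O((1+|k-n|)^{-1})$, so they map $L^2$ to $L^\infty$ with a uniform bound. We also use the algebra norm
$$\|v\|_*=\|v\|_\infty+|n|^{-1}\|v_t\|_2,$$
which satisfies $\|v\|_{H^{1/2}}\le C|n|^{1/2}\|v\|_*$.

**Lemma 2.3.** *For each $R>0$ there are $\delta_0,C>0$ with the following property. Let $\|\psi\|<R$, $\lambda\in\Gamma_\mu$ and $\varepsilon:=\varepsilon_{n(\mu)}(\psi)<\delta_0$. Then there is a branch $y=-i\sin(2\lambda^2+\pi\gamma)+O(\varepsilon)\neq0$. The entries of $\Sigma$ satisfy $\|a-1\|_\infty\le C\varepsilon^2$ and*
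$$b=K_+(-2f+\lambda^{-1}q^2r+e_1)+e_2,\qquad c=K_-(2g-\lambda^{-1}qr^2+e_3)+e_4,$$
*where $\|e_1\|_2+\|e_3\|_2\le C\varepsilon^2$ and $\|e_2\|_*+\|e_4\|_*\le C\varepsilon^3$.*

*Proof.* We first remove the large low-frequency parts of $f$ and $g$. Split $q=q^<+q^>$ and $r=r^<+r^>$, where the first terms contain the modes $|k|<|n|$. Set
$$\alpha=\frac{q^<}{2i\lambda},\qquad\beta=-\frac{r^<}{2i\lambda},\qquad G=\begin{pmatrix}1&\alpha\\\beta&1\end{pmatrix}.$$
We have $|\lambda|\asymp|n|^{1/2}$, $\|q^<\|_\infty\le C\sqrt{\log(2+|n|)}\,\|\psi\|$ and $\|q_t^<\|_2\le C|n|^{1/2}\|\psi\|$, and likewise for $r$. Hence $\|\alpha\|_*+\|\beta\|_*\le C\varepsilon$. Sobolev's inequality bounds $q,r,q^>,r^>$ in $L^{20}$. The embedding $H^{1/10}\subset L^{5/2}$ gives
$$\|q^>\|_{5/2}+\|r^>\|_{5/2}\le C|n|^{-2/5}\|\psi\|\le C\varepsilon.$$

Put
$$f^0=f-(\partial_t+4i\lambda^2)\alpha=2\lambda q^>+ip-\alpha_t,\qquad g^0=g-(\partial_t-4i\lambda^2)\beta=2\lambda r^>-is-\beta_t.$$
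Their $k$-th Fourier coefficients are $O(|\psi|_k)$, so $\|K_+f^0\|_\infty+\|K_-g^0\|_\infty\le C\varepsilon$.

Let $\tilde V=G^{-1}(VG-G_t)$, with off-diagonal entries $\tilde f$ and $\tilde g$. Multiplying out, we find
$$(1-\alpha\beta)\tilde f=f^0+\frac{r((q^>)^2-q^2)}{2\lambda}+is\alpha^2,\qquad(1-\alpha\beta)\tilde g=g^0+\frac{q((r^>)^2-r^2)}{2\lambda}-ip\beta^2,$$
$$\tilde V_{11}=-2i\lambda^2-iqr^>+ip\beta-\alpha\tilde g,\qquad\tilde V_{22}=2i\lambda^2+irq^>-is\alpha-\beta\tilde f.$$
By Hölder's inequality, with all errors measured in $L^2$,
$$\tilde f=f^0-\frac{q^2r}{2\lambda}+O(\varepsilon^2),\qquad\tilde g=g^0-\frac{qr^2}{2\lambda}+O(\varepsilon^2),\tag{2.6}$$
and $\tilde V_{11}$ and $-\tilde V_{22}$ both equal $-2i\lambda^2+O(\varepsilon)$. In particular, $e_0:=\tilde V_{11}-\tilde V_{22}+4i\lambda^2$ is $O(\varepsilon)$ in $L^2$. Moreover, $\tilde f$ and $\tilde g$ are $O(\|\psi\|)$ in $L^2$, while $K_+\tilde f$ and $K_-\tilde g$ are $O(\varepsilon)$ in $L^\infty$.

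Consider the system
$$\tilde b=K_+(e_0\tilde b-2\tilde f\tilde a),\qquad\tilde c=K_-(-e_0\tilde c+2\tilde g\tilde a),\qquad\tilde a=\sqrt{1-\tilde b\tilde c}.\tag{2.7}$$
For small $\varepsilon$, it defines a contraction on a ball of radius $C\varepsilon$ in the space of continuous pairs $(\tilde b,\tilde c)$. The differential equations for the fixed point give $\|\tilde b\|_*+\|\tilde c\|_*\le C\varepsilon$, and hence $\|\tilde a-1\|_*\le C\varepsilon^2$. They also give $\tilde a_t=\tilde f\tilde c-\tilde g\tilde b$. Thus the traceless matrix $\tilde\Sigma$ with these entries is periodic and satisfies $\tilde\Sigma^2=I$ and $\tilde\Sigma_t=[\tilde V,\tilde\Sigma]$.

It follows that $G\tilde\Sigma G^{-1}$ commutes with $M$. On its eigenline with eigenvalue $1$, which is spanned by $G(1+\tilde a,\tilde c)^\intercal$, the matrix $M$ acts as $e^\ell$, where
$$\ell=-i\pi\gamma+\int\Big(\tilde V_{11}+\frac{\tilde f\tilde c}{1+\tilde a}\Big)=-i(2\lambda^2+\pi\gamma)+O(\varepsilon).$$
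Therefore $\Sigma=G\tilde\Sigma G^{-1}$ for the branch $y=\sinh\ell$. In the norm $\|\cdot\|_*$, this yields
$$a=1+O(\varepsilon^2),\qquad b=\tilde b-2\alpha+O(\varepsilon^3),\qquad c=\tilde c+2\beta+O(\varepsilon^3).$$
The claim follows from (2.6) and (2.7), because $K_+f^0=K_+f-\alpha$ and $K_-g^0=K_-g-\beta$. ∎

With this branch of $y$, we write $I_\mu=I_{\Gamma_\mu}$ and $X_\mu=X_{\Gamma_\mu}$. Let $L_\mu$ be the linear vector field $z_\mu'=-iz_\mu$, $w_\mu'=iw_\mu$, whose Hamiltonian is $J_\mu/(4\mu)$.

**Proposition 2.4.** *If $\|\psi\|<R$, $[\psi]_N<\delta_0$ and $|\theta_\mu|\le2\pi$, then*
$$\Big\|\sum_{\mu\in\Lambda_N}\theta_\mu\big(X_\mu(\psi)-L_\mu\psi\big)\Big\|\le C[\psi]_N^2,$$
*where $C$ depends only on $R$. The series converges uniformly in $\theta$ and on compact sets of potentials.*

*Proof.* It suffices to treat finite sums, since the estimate with larger $N$ then controls the tails. We estimate the $q$- and $p$-components of (2.5), the other two being symmetric. The length of $\Gamma_\mu$ is $O(|n|^{-1/2})$.

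The function $K_+f$ has a single pole in $D_\mu$, and
$$\oint_{\Gamma_\mu}(-2K_+f)\,d\lambda=-\frac{\pi z_\mu}{2\mu}e^{2\pi int}.$$
This term contributes exactly $L_\mu\psi$. The term $\lambda^{-1}K_+(q^2r)$ contributes the same expression with $z_\mu$ replaced by $-(q^2r)_n/(2\mu)$. By orthogonality its sum has norm at most $C(1+N)^{-1/2}\|\psi\|^3$. This is $O([\psi]_N^2)$, because $[\psi]_N\ge c(1+N)^{-1/15}\|\psi\|$.

For $K_+e_1$, apply the Cauchy–Schwarz inequality in $\mu$ to each Fourier coefficient, using
$$\sup_k\sum_{n\ne0}\frac{1+(1+|k|)/|n|}{(1+|k-n|)^2}<\infty.$$
The contribution is at most $C(\sum_{|n|>N}\varepsilon_n^4)^{1/2}\le C[\psi]_N^2$.

The terms $e_2$ contribute at most $C\sum_{|n|>N}\varepsilon_n^3$ by the triangle inequality. Finally, $\oint q\,d\lambda=0$, so the terms $aq$ contribute at most $C\sum_{|n|>N}|n|^{-1/2}\|\psi\|\varepsilon_n^2\le C[\psi]_N^3$. ∎

## 3. Normal form

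Given $N\ge0$, write a point of $\mathcal E$ as $(\zeta,z,w)$. Here $\zeta$ collects the finitely many Fourier coefficients with $|n|\le N$, while $z$, $w$ and $J=(z_\mu w_\mu)\in\ell^1$ are indexed by $\Lambda_N$. For $R,\delta>0$, define the convex open sets
$$\mathcal O_j=\{\psi\in\mathcal E:\|\psi\|<jR,\ [\psi]_N<j\delta\}.$$
For $N=0$, the set $\mathcal O_1$ is a neighborhood of zero. Any compact subset of $\{\|\psi\|<R\}$ lies in $\mathcal O_1$ once $N$ is large.

**Theorem 3.1 (Normal form).** *For every $R>0$ there is $\delta>0$ such that the following holds for every $N\ge0$. There is an analytic symplectic diffeomorphism $\Phi$ from $\mathcal O_2$ onto an open set containing $\mathcal O_1$, with these properties.*

1. *$\Phi(0)=0$ and $d\Phi(0)=\mathrm{id}$. The map $\Phi$ commutes with $\psi\mapsto\psi^*$, with time translations and with phase rotations. The maps $\Phi$, $\Phi^{-1}$ and $(\varphi,h)\mapsto d\Phi(\varphi)h$ restrict to continuous maps in every $\mathcal E^m$.*
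2. *$I_\mu\circ\Phi=J_\mu/(4\mu)$ for $\mu\in\Lambda_N$, and $H_0\circ\Phi=H_0$. The functions $H\circ\Phi=\mathcal H(\zeta,J)$ and $\Delta(\lambda)\circ\Phi$ are analytic functions of $(\zeta,J)$.*
3. *A continuous curve in $\Phi(\mathcal O_2)$ solves (1.3) in the sense of distributions if and only if its preimage satisfies*
$$\zeta_x=X_{\mathcal H(\cdot,J)}(\zeta),\qquad (z_\mu)_x=-4i\mu\,\frac{\partial\mathcal H}{\partial J_\mu}z_\mu,\qquad (w_\mu)_x=4i\mu\,\frac{\partial\mathcal H}{\partial J_\mu}w_\mu.\tag{3.1}$$
*In particular, $J$ is constant.*
4. *The system for $\zeta$ has $\frac12\dim\zeta$ commuting analytic integrals, whose $\zeta$-differentials are independent for $(\zeta,J)$ outside a proper analytic subset. If $N=0$ and $\gamma\neq0$, the variable $\zeta$ is absent. If $N=0$ and $\gamma=0$, then $q_0s_0-p_0r_0$ is an integral and $\mathcal H(\zeta,0)=p_0s_0-q_0^2r_0^2$.*

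*Proof.* All implicit constants depend only on $R$. For $\delta\le R$, the ball of radius $c\delta$ about any point of $\mathcal O_j$ lies in $\mathcal O_{j+1}$. Hence, for small $\delta$, a displacement of size $O(\delta^2)$ takes $\mathcal O_j$ into $\mathcal O_{j+1}$. By Cauchy's estimate, an analytic map of size $O(\delta^2)$ on $\mathcal O_{j+1}$ has differential $O(\delta)$ on $\mathcal O_j$.

*Step 1: the torus action.* Let $\mathbf T=(\mathbb R/2\pi\mathbb Z)^{\Lambda_N}$, with the product topology and Haar probability measure. It acts linearly by
$$\mathcal R_\theta(\zeta,z,w)=\big(\zeta,(e^{-i\theta_\mu}z_\mu),(e^{i\theta_\mu}w_\mu)\big),$$
and this action preserves $\Omega$ and both norms.

For $|\theta_\mu|\le2\pi$, let $T_\theta$ be the time-one map of $\sum\theta_\mu X_\mu$. By Proposition 2.4, this field is analytic on $\mathcal O_9$, jointly continuous in $(\theta,\psi)$, and within $O(\delta^2)$ of its linear part. Duhamel's formula shows that $T_\theta$ is defined and analytic on $\mathcal O_7$, jointly continuous, and satisfies
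$$T_\theta=\mathcal R_\theta+O(\delta^2),\qquad dT_\theta=\mathcal R_\theta+O(\delta).$$

For finitely supported $\theta$, the map $T_\theta$ preserves $\Omega$, $H$ and $\Delta$. By Lemma 2.2 it depends only on $\theta$ modulo $2\pi$, and $T_\theta T_{\theta'}=T_{\theta+\theta'}$ on $\mathcal O_6$. These properties extend to all of $\mathbf T$ by continuity.

*Step 2: linearization.* On $\mathcal O_7$, define
$$\mathcal B=\int_{\mathbf T}\mathcal R_{-\theta}T_\theta\,d\theta.$$
Then $\mathcal B=\mathrm{id}+O(\delta^2)$, $d\mathcal B=\mathrm{id}+O(\delta)$, and $\mathcal BT_\theta=\mathcal R_\theta\mathcal B$ on $\mathcal O_6$. The map $\mathcal B$ is injective because $\mathcal O_7$ is convex. The contraction principle provides an analytic inverse $\Psi=\mathrm{id}+P:\mathcal O_5\to\mathcal O_6$, with $P=O(\delta^2)$ and $\Psi\mathcal R_\theta=T_\theta\Psi$.

*Step 3: the symplectic correction.* The form $\Omega$ is only weakly nondegenerate, so we must check that the adjoints we need are bounded on $\mathcal E$. Define $A^\dagger$ by $\Omega(A^\dagger h,k)=\Omega(h,Ak)$. Since $T_\theta$ is symplectic,
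$$d\mathcal B^\dagger=\int_{\mathbf T}(dT_\theta)^{-1}\mathcal R_\theta\,d\theta=\mathrm{id}+O(\delta),$$
where the integral is taken in the strong sense. Therefore $d\Psi^\dagger=\mathrm{id}+O(\delta)$ exists and is analytic.

The form $\Psi^*\Omega-\Omega$ is the exterior derivative of
$$k\mapsto\Omega(P,k+\tfrac12dP\,k)=\Omega(v,k),\qquad v=P+\tfrac12dP^\dagger P=O(\delta^2).$$
Since $\Psi^*\Omega$ is invariant under $\mathcal R_\theta$, we may replace $v$ by $\bar v=\int_{\mathbf T}\mathcal R_{-\theta}\,v\circ\mathcal R_\theta\,d\theta$. For $0\le\tau\le1$, set
$$S_\tau=(1-\tau)\,\mathrm{id}+\tau\,d\Psi^\dagger d\Psi.$$
The field $-S_\tau^{-1}\bar v$ is analytic, equivariant and $O(\delta^2)$. By Cartan's formula, its flow $\Xi_\tau:\mathcal O_4\to\mathcal O_5$ pulls the form $\Omega(S_\tau\,\cdot\,,\cdot)$ back to $\Omega$.

Put $\Phi=\Psi\circ\Xi_1$. This map is symplectic, equals $\mathrm{id}+O(\delta^2)$, and satisfies
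$$\Phi\mathcal R_\theta=T_\theta\Phi.\tag{3.2}$$
As in Step 2, it is a diffeomorphism of $\mathcal O_2$ onto an open set containing $\mathcal O_1$.

*Step 4: proof of (1).* Proposition 2.4 shows that all nonlinear terms above are $O(\|\psi\|^2)$ at zero. Time translations and phase rotations preserve $\Omega$, $\Delta$ and each $|\psi|_n$, and they commute with $\mathcal R_\theta$. They therefore commute with every map constructed above.

The matrix $V(\bar\lambda,\psi^*)$ is conjugate to $\overline{V(\lambda,\psi)}$ by $\begin{pmatrix}0&\sigma\\1&0\end{pmatrix}$. Hence $I_{\bar\mu}(\psi^*)=\overline{I_\mu(\psi)}$. Also $\Omega(h^*,k^*)=\overline{\Omega(h,k)}$. The involution thus acts on both $T_\theta$ and $\mathcal R_\theta$ by exchanging $\theta_\mu$ and $\theta_{\bar\mu}$. This exchange preserves Haar measure, so the involution commutes with $\Phi$.

Finally, $\psi\in\mathcal E^m$ if and only if $\tau\mapsto\psi(\cdot+\tau)$ is a $C^m$ curve in $\mathcal E$. The regularity statements follow from translation equivariance and the chain rule.

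*Step 5: proof of (2).* By (3.2), $\Phi$ carries $L_\mu$ to $X_\mu$. Their Hamiltonians vanish at zero, so $I_\mu\circ\Phi=J_\mu/(4\mu)$. The same argument applied to phase rotations gives $H_0\circ\Phi=H_0$.

Let $F$ be $H\circ\Phi$ or $\Delta(\lambda)\circ\Phi$. It is bounded, analytic and invariant under $\mathcal R_\theta$. On each finite-dimensional coordinate subspace, its power series in $(z,w)$ converges throughout $\mathcal O_2$ and contains only powers of the $J_\mu$. The set of $(\zeta,J)$ with $(\zeta,\sqrt J,\sqrt J)\in\mathcal O_2$ is open and connected, and it is the image of $\mathcal O_2$. On this set, $F(\zeta,\sqrt J,\sqrt J)$ is the bounded pointwise limit of the analytic functions obtained by truncating $J$. It is therefore analytic. It agrees with $F(\zeta,z,w)$ by continuity.

*Step 6: proof of (3).* A continuous curve solves (1.3) exactly when
$$\Omega(\psi(x')-\psi(x),h)=\int_x^{x'}dH(\psi(\tau))h\,d\tau\qquad\text{for all }h\in\mathcal E.$$
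Put $\varphi=\Phi^{-1}(\psi)$. Integrate $d\Phi^{-1}$ along the segment from $\psi(x)$ to $\psi(x')$, for $x'$ near $x$. Since $\Phi$ is symplectic,
$$\Omega(\varphi(x')-\varphi(x),h)=\Omega(\psi(x')-\psi(x),h'),$$
where $h'\to d\Phi(\varphi(x))h$ as $x'\to x$. Hence $\partial_x\Omega(\varphi,h)=d(H\circ\Phi)h$, which is (3.1) by (2.1). The argument is reversible, since finitely supported $h$ are dense.

*Step 7: proof of (4).* For functions of $(\zeta,J)$, the Poisson bracket reduces to the bracket in $\zeta$. Thus $H$, $H_0$ and the $\Delta(\lambda)$ give commuting integrals.

Near zero all the $I_\mu$ are defined, with quadratic parts $J_\mu/(4\mu)$. Consider the $I_\mu$ with $\mu\notin\Lambda_N$, together with $H$ and $H_0$ if $\gamma=0$. Compose them with $\Phi$ and restrict to $z=w=0$. By (2.1), these $\frac12\dim\zeta$ functions have independent quadratic parts, so their differentials are independent at some point. By (2.5), each $dI_\mu$ is a superposition of the $d\Delta(\lambda)$. We can therefore select $\frac12\dim\zeta$ of the commuting integrals that are independent at that point. Analyticity gives independence outside a proper analytic subset.

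Let $N=0$ and $\gamma=0$. By (2.1) and (2), $q_0s_0-p_0r_0$ is an integral. For a small constant potential, $\Sigma=V/\sqrt{-\det V}$ is holomorphic in every $D_\mu$, so all $X_\mu$ vanish. Then $P$ and $\bar v$ vanish there, and $\Phi$ fixes the potential. The formula for $\mathcal H(\zeta,0)$ follows by analytic continuation. ∎

**Remark 3.2.** For $\gamma=0$, the variable $\zeta$ cannot be eliminated. The linearization of (1.3) at zero has the solution $(x,\sigma x,1,\sigma)$, and hence a Jordan chain. A function of quadratic actions of elliptic, hyperbolic or focus-focus type has a diagonalizable linearization. Birkhoff coordinates in this sense therefore do not exist on any full neighborhood of zero.

## 4. Bounded solutions

Let $\mathcal P$ be the set of solutions $u\in C^\infty(\mathbb R^2)\cap L^\infty(\mathbb R^2)$ of (1.1)–(1.2). No bounds on derivatives are assumed. We write $\psi(x)\in\mathcal E$ for the Cauchy data of $u$ at $x$. Since $M_x=[U,M]$, the discriminant $\Delta$ does not depend on $x$.

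We call $\tilde u$ a *Darboux transform* of $u$ if there are $\lambda_0\in\mathbb C$ and a smooth matrix $S(x,t)$, periodic in $t$, such that
$$\det(\lambda+S)=(\lambda-\lambda_0)(\lambda-\bar\lambda_0)$$
and $\phi\mapsto(\lambda+S)\phi$ carries solutions of the Lax pair of $u$ to solutions of that of $\tilde u$. Passing to the adjugate matrix shows that this relation is symmetric.

**Theorem 4.1 (Structure of bounded solutions).** *Every $u\in\mathcal P$ is obtained by finitely many Darboux transformations from a solution $v\in\mathcal P$ whose Cauchy data form a Bohr almost periodic function $\mathbb R\to\mathcal E$. The solutions $u$ and $v$ have the same discriminant.*

*If $\sigma=1$, at most one transformation is needed. Moreover, there are then such almost periodic solutions $v_\pm\in\mathcal P$ with $\sup_t|u(x,t)-v_\pm(x,t)|\to0$ as $x\to\pm\infty$.*

The proof occupies the rest of this section. We show that the orbit is precompact and remove finitely many solitons. We then express the remaining $x$-flow through the periodic flows of Section 2.

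### 4.1. Compactness

**Lemma 4.2.** *For $u\in\mathcal P$, the orbit $\{\psi(x)\}$ is bounded in $H^1\times H^1\times H^{1/2}\times H^{1/2}$. In particular, its closure in $\mathcal E$ is compact.*

*Proof.* Put $F=2\sigma|u|^2u$, so that $q_n''=2\pi nq_n+F_n$. For $n>0$ and $k=\sqrt{2\pi n}$, boundedness forces $q_n=-(2k)^{-1}e^{-k|\cdot|}*F_n$. Minkowski's inequality gives
$$\sup_x\sum_{n>0}n^{2m}\big(n|q_n|^2+|p_n|^2\big)\le C\sup_x\|F\|_{H^m}^2,\qquad m=0,\tfrac12.\tag{4.1}$$
If $\gamma=0$, then $p_0$ is bounded because $q_0$ and $q_0''$ are. Combine (4.1) for $m=0$ with the conservation of
$$\sigma H=\sum\big(|p_n|^2-2\pi n|q_n|^2\big)-\sigma\int|u|^4.$$
This shows that $\psi(x)$ is bounded in $\mathcal E$. Since $u$ is bounded, $F$ is then bounded in $H^{1/2}$, and (4.1) bounds $\sum_{n>0}n|p_n|^2$.

The quantity
$$\int\big(q_tr_t+ip_ts\big)-\int(pr-qs)^2-i\int qr^2q_t$$
is also conserved. Indeed, the $x$-derivatives of its three terms are
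$$2i\int\big(s(q^2r)_t-p(qr^2)_t\big),\qquad2i\int(pr-qs)(qr)_t,\qquad-2i\int qr(sq_t-pr_t),$$
and these add up to zero. The first term equals $\sigma(\|q_t\|_2^2-2\pi\sum n|p_n|^2)$. Hence
$$\|q_t\|_2^2+\sum_{n<0}|n||p_n|^2\le C(1+\|q_t\|_2),$$
which proves the claim. ∎

In particular, $Q(x,t,\lambda)$ is bounded in $(x,t)$, locally uniformly in $\lambda$.

### 4.2. Soliton eigenvalues

Suppose that $\Delta^2-4$ and $Q$ vanish at $\lambda_0$ to orders $m$ and $k$. The matrices $Q$ at different points $(x,t)$ are conjugate by entire unimodular matrices, so $k$ is independent of $(x,t)$. Define the *defect*
$$\mathfrak d(\lambda_0)=m-2k\ge0.$$
Then $|\Sigma|\asymp|\lambda-\lambda_0|^{-\mathfrak d/2}$ near $\lambda_0$. If $\mathfrak d\ge1$, the leading Taylor coefficient $Q_0$ of $Q$ at $\lambda_0$ is nilpotent and nonzero. We call $\lambda_0$ a *soliton eigenvalue* if $\mathfrak d\ge2$.

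**Lemma 4.3.** *Let $u\in\mathcal P$.*

1. *If $\sigma=-1$, points of positive defect satisfy $0<|\operatorname{Im}\lambda|\le\|u\|_\infty$, and there are finitely many soliton eigenvalues.*
2. *If $\sigma=1$, points of positive defect are real, and there is at most one soliton eigenvalue. It has defect $2$, and $\Delta^2>4$ at all other real points near it.*

*Proof.* Let $\mathfrak d(\lambda_0)\ge1$. The matrix $Q_0(x,0)$ is a bounded nilpotent solution of $(Q_0)_x=[U,Q_0]$. It therefore has the form $(\phi_1,\phi_2)^\intercal(\phi_2,-\phi_1)$, where $\phi$ is a bounded nonzero solution of the $x$-part. We have
$$(|\phi_1|^2-|\phi_2|^2)_x=2\operatorname{Im}\lambda_0\,|\phi|^2+2(1-\sigma)\operatorname{Re}(u\bar\phi_1\phi_2).$$
If $|\operatorname{Im}\lambda_0|>\frac{1-\sigma}2\|u\|_\infty$, this identity implies $\phi\in L^2(\mathbb R)$. Then $|\phi_1|^2-|\phi_2|^2$ is strictly monotone and integrable, which is impossible. This gives the stated upper bounds on $|\operatorname{Im}\lambda_0|$.

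Let $\sigma=-1$. For real $\lambda$, we have $M\in SU(2)$, so $Q$ is skew-Hermitian and $Q_0$ cannot be nilpotent. By Lemma 2.1 and conjugation symmetry, a double eigenvalue in $D_\mu$ with $\mu$ real and large is real. The discs with $\mu$ imaginary and large lie outside the strip. This proves (1).

Let $\sigma=1$ and $\operatorname{Im}\lambda>0$. By Weyl's theory for the self-adjoint Dirac operator, the $x$-part has solutions $\phi^\pm\in L^2(\mathbb R_\pm)$, unique up to scalars. The ratios $\xi=\phi_1^+/\phi_2^+$ and $\eta=\phi_2^-/\phi_1^-$ are analytic in $\lambda$ and have modulus less than one. Multiplication by $Q$ and transport in $t$ are bounded uniformly in $x$, so they preserve square integrability. Hence $Q\phi^\pm=\mp y\phi^\pm$ for a branch $y$ analytic in the upper half-plane, and
$$\Sigma=\frac1{1-\xi\eta}\begin{pmatrix}1+\xi\eta&-2\xi\\2\eta&-1-\xi\eta\end{pmatrix}.\tag{4.2}$$
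Thus $\operatorname{Re}a>0$ and $|b|,|c|\le|1+a|$.

At a point of positive defect, it follows that $a\sim C(\lambda-\lambda_0)^{-\mathfrak d/2}$ with $C\ne0$. Positivity of $\operatorname{Re}a$ in the half-plane forces $\mathfrak d\le2$, and $C\in i\mathbb R$ if $\mathfrak d=2$. On the real axis $M\in SU(1,1)$, so $Q_{11}$ is imaginary. Hence $y^2=Q_{11}^2/a^2>0$ at real points near a soliton eigenvalue.

Take $N$ as in Lemma 2.1. Suppose that $B_N$ contains $j_1$ zeros of $\Delta^2-4$ of odd order, necessarily real, and $j_2$ soliton eigenvalues. The set $\{\lambda\in B_N\cap\mathbb R:\Delta^2>4\}$ then has at least $j_1/2+j_2$ components. Each contains a zero of $\dot\Delta$ by Rolle's theorem. A zero of order $m$ of $\Delta^2-4$ is a zero of order $m-1$ of $\dot\Delta$, and $\sum(m-1)\ge m_N-j_1/2$. Therefore $m_N+1\ge m_N+j_2$, that is, $j_2\le1$. ∎

We recall the classical Darboux theorem [13]. Let $\phi^1,\phi^2$ be pointwise independent solutions of the Lax pair at $\lambda_1\ne\lambda_2$, and define $S$ by $(\lambda_j+S)\phi^j=0$. Then $(q+2iS_{12},\,r-2iS_{21})$ is again a solution of the NLS system, and $D=\lambda+S$ intertwines the two Lax pairs. Letting $\lambda_2\to\lambda_1$ gives the same conclusion when $S$ is uniquely determined by $D(\lambda)\phi(\lambda)=O((\lambda-\lambda_1)^2)$ for an analytic family of solutions.

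If $S$ is periodic, the new monodromy matrix is $DMD^{-1}$. So $\Delta$ is unchanged, and defects can change only at zeros of $\det D$.

**Lemma 4.4.** *Let $\lambda_0$ be a soliton eigenvalue of $u\in\mathcal P$. There is a Darboux transform $\tilde u\in\mathcal P$ whose defects are smaller by $2$ at $\lambda_0$ and $\bar\lambda_0$ and unchanged elsewhere. If $\sigma=1$, then $\sup_t|\tilde u-u|\to0$ as $x\to-\infty$.*

*Proof.* Let $\sigma=-1$. The line $\ker Q_0(x,t)$ is spanned by a solution of the Lax pair at $\lambda_0$, and its orthogonal complement by a solution at $\bar\lambda_0$. The orthogonal projection $\Pi$ onto this line is smooth and periodic. Take
$$D=(\lambda-\lambda_0)\Pi+(\lambda-\bar\lambda_0)(I-\Pi).$$
Then $\tilde u=u+4\operatorname{Im}\lambda_0\,\Pi_{12}$ belongs to $\mathcal P$.

In an orthonormal basis adapted to $\Pi$, the matrix $A=(\lambda-\lambda_0)^{-k}Q$ satisfies $A_{11}(\lambda_0)=0\ne A_{12}(\lambda_0)$. Since $\det A$ vanishes at least to second order, so does $A_{21}$. Conjugation by $D$ raises the order of $A_{12}$ by one and lowers that of $A_{21}$ by one. Hence $k$ increases by exactly one. The same holds at $\bar\lambda_0$ by symmetry.

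Let $\sigma=1$. The entry $a$ has a simple pole at $\lambda_0$. By (4.2), the functions $\xi=-b/(1+a)$ and $\eta=c/(1+a)$ extend analytically to $\lambda_0$, and $1-\xi\eta$ has a simple zero there. For nearby real $\lambda\ne\lambda_0$, the matrix $M$ is hyperbolic in $SU(1,1)$, so $|\xi|=|\eta|=1$. Since $|\xi|<1$ above the axis, we have $\dot\xi=i\kappa\xi$ at $\lambda_0$, with $\kappa(x,t)>0$.

Evaluating the coefficients at $\lambda_0$, put
$$D=(\lambda-\lambda_0)I-\frac1{\dot\xi}\begin{pmatrix}\xi&-\xi^2\\1&-\xi\end{pmatrix}.$$
Then $\det D=(\lambda-\lambda_0)^2$ and $D(\xi(\lambda),1)^\intercal=O((\lambda-\lambda_0)^2)$. The transformed potential is real, and $\tilde u=u+2\xi/\kappa$. The vectors
$$(\lambda-\lambda_0)^{-2}D(\xi(\lambda),1)^\intercal,\qquad(\lambda-\lambda_0)^{-1}D(1,\eta(\lambda))^\intercal$$
are analytic and independent at $\lambda_0$. They are eigenvectors of $D\Sigma D^{-1}$, so the new defect is zero.

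It remains to estimate $\kappa$. Let $\phi$ solve the Lax pair at $\lambda_0$, with $\phi_1/\phi_2=\xi$ and $\phi_1=\bar\phi_2$. Differentiating the Riccati equation $\xi_x=u-2i\lambda\xi-\bar u\xi^2$ in $\lambda$ gives $(\kappa|\phi|^2)_x=-2|\phi|^2$. Hence
$$\kappa(x,t)\ge\frac{2}{|\phi(x,t)|^{2}}\int_x^\infty|\phi(x',t)|^2dx'.$$
Since $|\partial_x\log|\phi||\le\|u\|_\infty$, we obtain $\kappa\ge1/\|u\|_\infty$. Thus $\tilde u\in\mathcal P$.

The same computation for $\eta$ shows that $\phi$ is square integrable at $-\infty$, so it tends to zero there. Moreover, $|\phi(x,t)|\asymp|\phi(x,0)|$ for $0\le t\le1$. Hence $\kappa\to\infty$ as $x\to-\infty$, uniformly in $t$. ∎

### 4.3. Almost periodicity

The next lemma will show that, in the absence of solitons, $dH$ is a combination of the differentials of the actions. Its proof is a version of Riemann's bilinear inequality.

**Lemma 4.5.** *Let $\psi$ be smooth and have no soliton eigenvalues. Join the zeros of $\Delta^2-4$ of odd order in pairs by disjoint smooth arcs, all but finitely many of which lie in the discs $D_\mu$. Let $y$ be a branch on the complement of the arcs, and let $h\in\mathcal E$ be smooth. If $\chi=(d\Delta\,h)/y$ has zero integral around every arc, then $dH\,h=dH_0\,h=0$.*

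*Proof.* By (2.2), $\chi=\int\operatorname{tr}(\Sigma\,dV\,h)$. Since all defects are at most one, $\chi$ is holomorphic off the arcs and has at most inverse square root singularities at their ends. It changes sign across each arc. By hypothesis, $\chi=\dot F$ for a single-valued function $F$. The boundary values of $F$ have a constant sum along each arc, so $\oint\bar F\,dF=0$ around the two sides of the arc.

Let $A(\rho)$ be the area integral of $|\chi|^2$ over $|\lambda|<\rho$. If $2\rho^2/\pi$ is regular and large, Stokes' theorem and Wirtinger's inequality give
$$A(\rho)=\frac1{2i}\oint_{|\lambda|=\rho}\bar F\,dF\le\frac\rho2\oint_{|\lambda|=\rho}|\chi|^2|d\lambda|=\frac\rho2A'(\rho).$$
Apply (2.3) to $\psi+\tau h$ and use Cauchy's estimate in $\tau$. This gives $\chi=O(1/\rho)$ on these circles, so $A$ is bounded. On the other hand, $A'\ge2A/\rho$ on a set of infinite logarithmic measure. Therefore $A\equiv0$, and $d\Delta\,h=0$ for all $\lambda$.

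To recover $H$ and $H_0$, let $\lambda\to\infty$ along the ray $\arg\lambda=\pi/4$. The ratio $\eta=\phi_2/\phi_1$ obeys
$$\eta_t=g+(4i\lambda^2+2iqr)\eta-f\eta^2.$$
The function
$$\frac{ir}{2\lambda}+\frac{s}{4\lambda^2}+\frac{r_t-iqr^2}{8\lambda^3}$$
solves this equation up to $O(\lambda^{-2})$. On the ray, $(\partial_t-4i\lambda^2)^{-1}$ has norm at most $(4|\lambda|^2)^{-1}$ on $L^\infty$. By contraction there is an exact periodic solution within $O(\lambda^{-4})$ of this function. Then $\Delta=2\cosh\ell$, where
$$\ell=-i\pi\gamma+\int(V_{11}+f\eta)=-i(2\lambda^2+\pi\gamma)+\frac{H_0}{2\lambda}+\frac{iH}{4\lambda^2}+O(\lambda^{-3}).$$
The expansion is analytic and uniform for $\psi+\tau h$ with $|\tau|\le1$, so it may be differentiated in $\tau$. Since $d\ell\,h=0$, the claim follows. ∎

**Proposition 4.6.** *If $u\in\mathcal P$ has no soliton eigenvalues, then $x\mapsto\psi(x)$ is almost periodic in $\mathcal E$.*

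*Proof.* By Lemma 4.2, we can choose $R$, and then a large regular $N$, so that the closure of the orbit lies in $\mathcal O_1$ and Lemma 2.1 applies. By Lemma 4.3, we may also assume that $\Sigma$ is holomorphic in $D_\mu$ for imaginary $\mu\in\Lambda_N$. Write $\Phi^{-1}(\psi(x))=\varphi(x)=(\zeta,z,w)(x)$. For imaginary $\mu\in\Lambda_N$, we have $X_\mu(\psi(x))=0$, and hence $z_\mu=w_\mu=0$.

*The remaining actions.* If a disc $D_\mu$ with $\mu\in\Lambda_N$ contains two simple eigenvalues, join them inside the disc. Join the zeros of odd order in $B_N$ by disjoint arcs symmetric about the real axis. For $\sigma=1$ these zeros are real and even in number, and we join consecutive pairs. For $\sigma=-1$ they are nonreal, and we join conjugate pairs.

Surround the arcs in $B_N$ by disjoint symmetric curves $\Gamma_1,\dots,\Gamma_k$ that avoid the periodic eigenvalues. The associated actions $I_1,\dots,I_k$ are defined for all potentials whose discriminant is close to that of $u$ on these curves. Since $y^2<0$ at the real points of $\partial B_N$, we have $y(\bar\lambda)=-\overline{y(\lambda)}$. The $I_j$ are therefore real on real potentials. By Theorem 3.1, $I_j\circ\Phi=\mathcal I_j(\zeta,J)$ with $\mathcal I_j$ analytic.

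*The frequencies.* For a variation $\zeta'$ of $\zeta$, the vector $h=d\Phi(\varphi(0))(\zeta',0,0)$ is smooth and satisfies $dI_\mu h=0$ for $\mu\in\Lambda_N$. By (2.5) and Lemma 4.5, $dH\,h=0$ whenever $dI_1h=\dots=dI_kh=0$. Hence there are real numbers $\omega_1,\dots,\omega_k$ such that
$$\mathcal F=\mathcal H-\sum_j\omega_j\mathcal I_j$$
has a critical point in $\zeta$ at $(\zeta(0),J)$.

We have $\{\mathcal F,\mathcal H\}=0$ identically in $(\zeta,J)$. A flow preserves the critical set of each of its integrals, so $d_\zeta\mathcal F=0$ along the whole orbit. Differentiating the bracket in $J_\mu$ gives
$$\partial_x(\partial_{J_\mu}\mathcal F)=\{\partial_{J_\mu}\mathcal F,\mathcal H\}=-\{\mathcal F,\partial_{J_\mu}\mathcal H\}=0$$
along the orbit. For real $\mu\in\Lambda_N$, the number $\omega_\mu=4\mu\,\partial_{J_\mu}\mathcal F$ is thus constant. It is real because $\mathcal F$ is real on real potentials. Set $\omega_\mu=0$ for imaginary $\mu$, and let $\omega=(\omega_\mu)_{\mu\in\Lambda_N}$.

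*Conclusion.* Put $\tilde\varphi(x)=\mathcal R_{-x\omega}\varphi(x)$. By (3.1), this continuous curve satisfies the Hamiltonian equations of $\sum\omega_j\mathcal I_j$ in every coordinate. That vector field is analytic with values in $\mathcal E$. Hence $\tilde\psi=\Phi(\tilde\varphi)$ is a $C^1$ integral curve of $\sum\omega_jX_{\Gamma_j}$.

Since $\mathbf T$ is compact, the range of $\tilde\psi$ lies in a compact set of potentials with the discriminant of $u$. The fields $X_{\Gamma_j}$ are bounded and Lipschitz on a uniform neighborhood of this set.

Suppose that $(x'-x)\omega_j\equiv\theta_j\pmod{2\pi}$ for $j=1,\dots,k$, with all $\theta_j$ small. Follow $\tilde\psi$ from $x$ to $x'$, and then follow $-\sum\theta_jX_{\Gamma_j}$ for unit time. By Lemma 2.2 this path is closed. Therefore
$$\|\tilde\psi(x')-\tilde\psi(x)\|\le C\sum_j|\theta_j|.$$
So $\tilde\psi(x)$ is a uniformly continuous function of $(x\omega_j\bmod2\pi)_{j\le k}$, and is almost periodic. Finally,
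$$\psi(x)=\Phi\big(\mathcal R_{x\omega}\Phi^{-1}(\tilde\psi(x))\big)$$
is a continuous function, on a compact set, of the almost periodic curves $x\omega\in\mathbf T$ and $\tilde\psi(x)$. ∎

*Proof of Theorem 4.1.* By Lemmas 4.3 and 4.4, finitely many Darboux transformations lead from $u$ to a solution $v\in\mathcal P$ without soliton eigenvalues. Proposition 4.6 applies to $v$. If $\sigma=1$, at most one transformation occurs, and we may take $v_-=v$. Applying this result to $u(-x,t)$ gives $v_+$. ∎

## 5. Birkhoff coordinates for the defocusing equation

Let $\sigma=1$, and let $\Phi$ be the map of Theorem 3.1 with $R=1$ and $N=0$. Let $\mathcal M$ be the image under $\Phi$ of the real points of $\mathcal O_2$ at which $\zeta=0$ and $z_\mu=0$ for all imaginary $\mu$. This is a real analytic manifold with coordinates $(z_\mu)_{\mu\in\Lambda\cap\mathbb R}\in\ell^2$ and symplectic form $\sum\frac i{4\mu}dz_\mu\wedge d\bar z_\mu$.

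**Theorem 5.1.** *On $\mathcal M$, the Hamiltonian is an analytic function of $(|z_\mu|^2)\in\ell^1$. The solutions with data in $\mathcal M$ exist for all $x$ and are given by*
$$z_\mu(x)=e^{-i\omega_\mu x}z_\mu(0),\qquad\omega_\mu=4\mu\,\partial_{J_\mu}\mathcal H(0,J)\in\mathbb R.$$
*There is $\varepsilon>0$ such that a smooth real potential with $\|\psi\|<\varepsilon$ is the Cauchy datum at $x=0$ of some $u\in\mathcal P$ if and only if it belongs to $\mathcal M$.*

*Proof.* Invariance under the phase rotation by $\pi$ shows that $\mathcal H$ is even in $\zeta$. Thus $\zeta=0$ is an equilibrium, and the first two statements follow from Theorem 3.1. For smooth data, the resulting curve is continuous and precompact in every $\mathcal E^m$. It therefore defines an element of $\mathcal P$.

Conversely, let $\psi$ be the small Cauchy datum of a nonzero $u\in\mathcal P$. By Lemma 4.3, $\Sigma$ is holomorphic in $D_\mu$ for imaginary $\mu$, so these coordinates vanish. This completes the proof if $\gamma\ne0$.

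Let $\gamma=0$. By Lemma 2.3 and Rouché's theorem, each $D_\mu$ contains two periodic eigenvalues. By continuity, $D_0=\{|2\lambda^2|<\pi/8\}$ contains four. Lemma 2.1 shows that there are no others. For real $\mu$, we have $\Delta^2<4$ at the real points of $\Gamma_\mu$. By Lemma 4.3, $D_\mu$ then contains no soliton eigenvalue.

We claim that $D_0$ contains no real periodic eigenvalue. Suppose that $\lambda$ is one. Then $M\in SU(1,1)$ has an eigenvector whose components have equal modulus. The corresponding solution of the Lax pair satisfies $\phi_1/\phi_2=e^{i\vartheta(x,t)}$, with $\vartheta$ real and smooth. Writing $ue^{-i\vartheta}=A+iB$ with $A,B$ real, we find
$$\vartheta_x=2(B-\lambda),\qquad\vartheta_t=-4\lambda^2-2|u|^2+2\operatorname{Im}(fe^{-i\vartheta}).$$
The increment $\int\vartheta_t$ is a constant in $2\pi\mathbb Z$. At $x=0$ its modulus is at most $\pi/4+O(\varepsilon)$, so it vanishes. The two equations combine to give
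$$2A_x=\vartheta_t+2|u|^2+\vartheta_x^2.$$
Hence $m(x)=\int A$ satisfies $m'\ge\int|u|^2\ge m^2$ on all of $\mathbb R$. This forces $m\equiv0$ and $u\equiv0$, a contradiction.

All points of $D_0$ therefore have defect zero. Apply Lemma 4.5 to $h=d\Phi\,(\zeta',0,0)$, with all arcs inside the discs $D_\mu$. It gives $dH_0\,h=0$ for every $\zeta'$. By (2.1) and Theorem 3.1(2), $\zeta$ is a critical point of $q_0s_0-p_0r_0$. Thus $\zeta=0$. ∎

## 6. Examples: solitons and breathers

The Darboux transformations in Theorem 4.1 cannot be omitted. For $\sigma=1$, the dark soliton $\sqrt\pi\tanh(\sqrt\pi x)e^{-2\pi it}$ has period one in $t$ and is not almost periodic in $x$. For $\sigma=-1$, the solutions of Satsuma and Yajima [15] with initial values $j\sqrt{2\pi}\operatorname{sech}(\sqrt{2\pi}x)$, $j=1,2,\dots$, have period one and consist of $j$ solitons. The following corollary shows that all breathers on a zero or plane wave background arise by Darboux transformations. It assumes no rate of convergence to the background.

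**Corollary 6.1.** *Let $u\in\mathcal P$, and suppose that some sequence of spatial translates of $u$ converges locally uniformly to $u_\infty$.*

1. *If $u_\infty=0$, then $u$ is obtained from zero by finitely many Darboux transformations. If $\sigma=1$, then $u=0$.*
2. *If $u_\infty=Ae^{i(kx-\nu t)}$ with $A\ne0$, then $u$ is obtained from a plane wave by finitely many Darboux transformations.*

*Proof.* The functions $q_n''$ are bounded, so the Fourier coefficients of the translated Cauchy data converge. By Lemma 4.2, the Cauchy data converge in $\mathcal E$. Hence $u$ and $u_\infty$ have the same discriminant. Let $v$ be the solution without soliton eigenvalues constructed in the proof of Theorem 4.1, and let $\Sigma$ and $U$ refer to $v$.

In case (1), $\Delta^2-4$ has no zeros of odd order, so $\Sigma$ is entire. By (2.3) and Liouville's theorem, $\Sigma=\pm\sigma_3$. The equation $\Sigma_x=[U,\Sigma]$ gives $v=0$. If $\sigma=1$, then $u$ has no soliton eigenvalue because $\Delta^2\le4$ on $\mathbb R$, and so $u=v$.

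In case (2), the explicit solution of the $t$-part in [12, Section 5] gives
$$\Delta^2-4=-4\sin^2\Theta,\qquad\Theta^2=(2\lambda-k)^2P(\lambda),\qquad P(\lambda)=(\lambda+k/2)^2-\sigma|A|^2.$$
The zeros of odd order are the two roots of $P$. Thus $L=\sqrt P\,\Sigma$ is entire. By (2.3), after a choice of sign, $L=\lambda\sigma_3+L_0(x,t)$. The identity $L^2=P\,I$ gives $L_{11}=\lambda+k/2$. The equation $L_x=[U,L]$ then gives $L_{12}=iv$ and $v_x=ikv$. Together with (1.1), this shows that $v$ is a plane wave. ∎
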